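\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[Harmonic functions of polynomial growth in Denjoy domains]{Harmonic functions of polynomial growth\\ in Denjoy domains}
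\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Denjoy domains, Liouville theorems, Wiener criterion, Benedicks criterion, monotonicity formulas}
\subjclass[2020]{31B05, 31B15, 35B53}

\begin{document}

\begin{abstract}
We compute the dimension of the space of harmonic functions with growth of order $k$ that vanish on an arbitrary closed subset of a hyperplane of $\R^{n+1}$, for all integers $k\ge1$ and $n\ge2$. The answer is given by infinite products of capacity and torsion matrices, and it extends the criteria of Wiener and Benedicks to every degree. In particular, the Euclidean dimension is a sharp upper bound, attained exactly when the set is thin at infinity. We also show that enlarging the set can increase the dimension. The main tool is an almost monotonicity formula at integer degrees, with constants independent of the set.
\end{abstract}
\maketitle
\tableofcontents

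\section{Introduction}\label{sec:intro}
We consider functions $u:\R^{n+1}\to\R$, with $n\ge2$, which solve
\begin{equation}\label{eq:problem}
\left\{
\begin{array}{rcll}
\Delta u&=&0&\quad\text{in }\R^{n+1}\setminus E,\\
u&=&0&\quad\text{on }E,
\end{array}
\right.
\end{equation}
where $E$ is any closed subset of the hyperplane $\Pi:=\{X=(x,y)\in\R^n\times\R:y=0\}$. The complement of such a set is called a \emph{Denjoy domain}. We require that $u\in H^1_{\rm loc}(\R^{n+1})$ and that $u=0$ quasi-everywhere (q.e.) on $E$. When $E$ is regular for the Dirichlet problem, this means that $u$ is continuous and vanishes on $E$.

For an integer $k\ge1$, let $\HH_k(E)$ and $\HH_k^o(E)$ be the spaces of solutions which are respectively $O(|X|^k)$ and $o(|X|^k)$ at infinity. We are interested in their dimensions $h_k(E)$ and $h^o_k(E)$. Let $N_k:=\binom{n+k-1}{n}$ be the dimension of the space of polynomials of degree less than $k$ in $\R^n$. In the two extreme cases, Liouville's theorem gives
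\[
h_k(\emptyset)=N_k+N_{k+1},\qquad h_k(\Pi)=2N_k,\qquad h^o_k(\emptyset)=N_{k-1}+N_k,\qquad h_k^o(\Pi)=2N_{k-1}.
\]

For a general set $E$, the classical theory covers the lowest growth rates. A non-zero bounded solution exists if and only if $E$ is thin at infinity, and this is decided by Wiener's series (see \cite{AG01}). Positive solutions were described by Ancona \cite{Anc79} and Benedicks \cite{Ben80}. They grow at most linearly and form a cone of dimension one or two, and Benedicks found an integral criterion which distinguishes the two cases. For later developments, see \cite{Gar89,Anc90,Aik03,And08}.

Solutions of higher growth change sign, and the methods based on positivity do not apply to them. Counting them is the counterpart, for the Dirichlet problem, of Yau's question on manifolds with non-negative Ricci curvature. There the dimension is finite \cite{CM97,Li97}, and the Euclidean value is an upper bound for $k=1$ \cite{LT89}. For higher integer degrees this bound can fail, as shown in \cite{OAI26} by a manifold whose tangent cone at infinity is not unique.

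The argument of \cite{Li97} applies to \eqref{eq:problem}, since $u^2$ is subharmonic, and it gives $h_k(E)\le C_nk^n$. More is known when $E$ is a cone. In that case the homogeneities of solutions correspond to eigenvalues on the sphere, and comparison with the cases $E=\emptyset$ and $E=\Pi$ places each of them between two prescribed consecutive integers. This was used by Carducci and Colombo \cite[Section 5]{CC24}, and later by Hu \cite[Lemma 10.1]{Hu26}, in the study of obstacle problems. For an arbitrary closed set, which may look different at every scale, we are not aware of any sharp bound for $k\ge2$, nor of a criterion determining the dimension.

\subsection{The main result}
In this paper we determine $h_k(E)$ and $h_k^o(E)$ for every $E$ and every $k$. Let $\PP_k^+$ and $\PP_k^-$ be the spaces of $k$-homogeneous harmonic polynomials in $\R^{n+1}$ which are respectively even and odd in $y$, with the scalar product of $L^2(\partial B_1)$. We set
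\[
D:=\{e^{-1}<|X|<e\},\qquad D':=D\cap\Pi,\qquad E_j:=e^{-j}E\quad\text{for }j\in\Z.
\]
The \emph{capacity matrices} $M_j$ and the \emph{torsion matrices} $T_j$ are the non-negative symmetric operators on $\PP_k^+$ and on $\PP_k^-$ defined by
\begin{equation}\label{eq:matrices}
\begin{aligned}
\langle M_jp,p\rangle&:=\min\Big\{\|\phi\|^2_{H^1(D)}:\ \phi=p\ \text{ q.e.\ on }E_j\cap D\Big\},\\
\langle T_jq,q\rangle&:=\max\Big\{\Big(\int_{D'}\phi\,\partial_yq\,dx\Big)^2:\ \phi\in H^1_0(D\setminus E_j),\ \|\phi\|_{H^1(D)}\le1\Big\}.
\end{aligned}
\end{equation}
For a sequence $K=(K_j)_{j\ge0}$ of non-negative symmetric operators on a Euclidean space, we call $\cX(K)$ the space of \emph{bounded} solutions of
\begin{equation}\label{eq:recursion}
a_{j+1}=(\Id+K_j)a_j,\qquad j\ge0,
\end{equation}
and we set $\nu(K):=\dim\cX(K)$. With this notation, we prove the following.

\begin{theorem}\label{thm:main}
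Let $n\ge2$ and let $E\subset\Pi$ be closed. Then, for every integer $k\ge1$,
\[
h_k(E)=2N_k+\nu(M)\qquad\text{and}\qquad h_k^o(E)=N_{k-1}+N_k-\nu(T).
\]
\end{theorem}

We denote by $\capa_j$ and $\tor_j$ the numbers obtained from \eqref{eq:matrices} by putting the constant $1$ in place of $p$ and of $\partial_yq$. They do not depend on $k$, and $\sum_{j\ge0}\capa_j$ is comparable to Wiener's series of $E$ at infinity. Theorem \ref{thm:main} gives sharp bounds, together with the following rigidity statements.

\begin{corollary}\label{cor:main}
Let $n\ge2$, let $E\subset\Pi$ be closed and let $k\ge1$. Then:
\begin{itemize}
\item[i)] $h_k(\Pi)\le h_k(E)\le h_k(\emptyset)$. The upper bound is attained if and only if $\sum_{j\ge0}\capa_j<\infty$. The lower bound is attained whenever $\capa_j\not\to0$ as $j\to+\infty$.
\item[ii)] $h^o_k(\Pi)\le h^o_k(E)\le h^o_k(\emptyset)$. The lower bound is attained if and only if $\sum_{j\ge0}\tor_j<\infty$. The upper bound is attained whenever $\tor_j\not\to0$ as $j\to+\infty$.
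\end{itemize}
\end{corollary}

For $k=1$, point ii) is a form of the alternative of Benedicks: the space of sublinear solutions has dimension $0$ or $1$, according to the convergence or divergence of $\sum\tor_j$. For a non-integer growth rate $d$ we obtain bounds, but not a formula. The dimension lies between $h_{\lfloor d\rfloor}(E)$ and $h^o_{\lceil d\rceil}(E)$, so it equals $\frac{2}{n!}d^n+O(d^{n-1})$ uniformly in $E$.

\subsection{Failure of monotonicity}
In view of Corollary \ref{cor:main}, and of the case of cones, one could expect $h_k(E)$ to decrease as $E$ grows. This is false, because the matrices $M_j$ need not commute.

\begin{proposition}\label{prop:example}
For $n=2$, there are closed sets $E\subset E'\subset\Pi$ with $h_1(E)=2$ and $h_1(E')=3$.
\end{proposition}

Both sets are unions of discs whose centers lie on the same slowly turning spiral.

\subsection{Outline of the paper and sketch of the proof}
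The odd part of a solution is harmonic across $\Pi$, so only even solutions matter. We study them in the variable $t=\log|X|$, after dividing by $|X|^k$. Two families of profiles are stationary in these coordinates: the polynomials $p\in\PP_k^+$, and the functions $\sgn(y)q$ with $q\in\PP_k^-$.

\begin{itemize}
\item In Section \ref{sec:mono} we show that a quantity close to $|p|^2-|q|^2$ is almost increasing in $t$, where $p$ and $q$ are the components of the solution along these two families. The proof rests on the positivity of a Mellin symbol, computed in Appendix \ref{app}. It is here that $k$ has to be an integer. This technique of weighted positivity comes from the theory of Wiener's test, see Maz'ya \cite{Maz02} and, for the fractional Laplacian, Eilertsen \cite{Eil00}.
\item In Section \ref{sec:slow} we prove that the even solutions with $p\to0$ form a space $\cS_k(E)$ of dimension exactly $N_k$, for every $E$. They are constructed as limits of solutions with a uniform growth bound, as Ding \cite{Din04} did on manifolds with a unique tangent cone.
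\item In Section \ref{sec:matrices} we compare $\cS_k(E)$ with the even parts of $\HH_k(E)$ and $\HH^o_k(E)$. The two quotients turn out to be dual to $\cX(M)$ and $\cX(T)$.
\item In Section \ref{sec:proofs} we deduce Theorem \ref{thm:main}, Corollary \ref{cor:main} and Proposition \ref{prop:example}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
We fix $n\ge2$ and $k\ge1$, and we adopt the following conventions.
\begin{itemize}
\item The letters $c,C$ denote positive constants depending only on $n$ and $k$. They never depend on $E$.
\item We write $S:=\partial B_1$ and $S':=S\cap\Pi$. The scalar product and the norm of $L^2(S)$ are $\langle\cdot,\cdot\rangle$ and $|\cdot|$.
\item \emph{Even} and \emph{odd} refer to the variable $y$. On $\Pi$, the derivative $\partial_y$ is taken from above.
\item $\HH_k^+(E)$ and $\HH_k^{o,+}(E)$ are the subspaces of even functions in $\HH_k(E)$ and $\HH_k^o(E)$.
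\end{itemize}

\subsection{Basic properties of solutions}
If $u$ solves \eqref{eq:problem}, then $\int\nabla u\cdot\nabla\varphi=0$ for every compactly supported $\varphi\in H^1$ which vanishes q.e.\ on $E$ (see \cite[Chapter 4]{HKM93}). Hence $|u|$ is subharmonic and Caccioppoli's inequality holds, with constants independent of $E$.

The odd part of $u$ has zero trace on $\Pi$, so it is an entire harmonic function. Harmonic polynomials of degree at most $k$ are determined by $\partial_yu|_\Pi$ if odd and by $u|_\Pi$ if even, so these two spaces have dimensions $N_k$ and $N_{k+1}$. Therefore
\begin{equation}\label{eq:odd}
h_k(E)=N_k+\dim\HH_k^+(E),\qquad h_k^o(E)=N_{k-1}+\dim\HH_k^{o,+}(E).
\end{equation}

\begin{lemma}\label{lem:compact}
Suppose that the closed sets $E,E'\subset\Pi$ coincide outside a ball. Then, for every solution $u$ relative to $E$, there is a unique solution $u'$ relative to $E'$ with $u'-u\to0$ at infinity. The map $u\mapsto u'$ is a linear isomorphism and preserves evenness.
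\end{lemma}
\begin{proof}
Take $\eta,\eta_1\in C_c^\infty(\R^{n+1})$ with $\eta=1$ near the closure of the ball and $\eta_1=1$ near the support of $\eta$. The function $g:=(1-\eta)u$ vanishes q.e.\ on $E'$. For $\varphi\in C_c^\infty(\R^{n+1}\setminus E')$ we have $\int\nabla g\cdot\nabla\varphi=\int\nabla g\cdot\nabla(\eta_1\varphi)$. By the Sobolev inequality, this functional is continuous for the norm $\|\nabla\varphi\|_{L^2}$. Let $-\phi$ represent it in the completion, and set $u':=g+\phi$.

Then $u'$ is a solution relative to $E'$. Outside a ball, $|u'-u|=|\phi|$ is subharmonic and belongs to $L^{2(n+1)/(n-1)}$, so it tends to $0$. By the maximum principle, a solution tending to $0$ is trivial. This gives uniqueness, and the remaining statements follow from it.
\end{proof}

\subsection{Cylindrical coordinates}
Given an even solution $u$, we set $v(t,\theta):=e^{-kt}u(e^t\theta)$ for $(t,\theta)\in\R\times S$, and we regard $E\setminus\{0\}$ as a subset of $\R\times S'$. Let
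\[
b:=2k+n-1,\qquad A:=-\Delta_S-k(k+n-1),\qquad \cA(f,g):=\int_S\nabla f\cdot\nabla\bar g-k(k+n-1)f\bar g .
\]
Then $v_{tt}+bv_t-Av=0$ outside $E$. More precisely,
\begin{equation}\label{eq:weak}
B(v,\varphi):=\int_\R\Big(\langle v_t,\varphi_t-b\varphi\rangle+\cA(v,\varphi)\Big)\,dt=0
\end{equation}
for every compactly supported $\varphi\in H^1(\R\times S)$ which vanishes q.e.\ on $E$.

We identify $p\in\PP_k^+$ with its restriction to $S$, and $q\in\PP_k^-$ with the restriction of the even function $\sgn(y)q$. Under $x\mapsto-x$ these functions have opposite parities, so the two spaces are orthogonal in $L^2(S)$. Integrating by parts, for every $f\in H^1(S)$ we find
\begin{equation}\label{eq:neutral}
\cA(p,f)=0,\qquad \cA(q,f)=-2\int_{S'}\bar f\,\partial_yq,\qquad\text{and in particular}\quad\cA(q,q)=0.
\end{equation}
We decompose
\[
v(t)=p(t)+q(t)+w(t),
\]
where $p(t)$ and $q(t)$ are the orthogonal projections of $v(t)$ on $\PP_k^+$ and $\PP_k^-$. We also define
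\[
\DD:=|v_t|^2+\|w\|_{H^1(S)}^2,\qquad \cR:=|v_t|^2-2|q_t|^2+\cA(w,w),
\]
so that $|\cR|\le C\DD$. For other functions $V$ on the cylinder we write $\DD[V]$ and $\cR[V]$. For $j\in\Z$, let $\|\cdot\|_j$ be the $H^1$ norm on $\mathcal C_j:=(j-1,j+1)\times S$, and let
\[
d_j:=\int_{j-1}^{j+1}\DD\,dt,\qquad P_j:=|p(j)|^2,\qquad Q_j:=|q(j)|^2,\qquad \pi_j:=p(j)+q(j).
\]
Since $\PP_k^\pm$ are finite-dimensional,
\begin{equation}\label{eq:window}
\|v-\pi_j\|_j^2\le Cd_j,\qquad c\|v\|_j^2\le P_j+Q_j+d_j\le C\|v\|_j^2 .
\end{equation}
By the mean value and Caccioppoli inequalities, $u\in\HH_k^+(E)$ if and only if $\|v\|_j$ is bounded as $j\to+\infty$, and $u\in\HH_k^{o,+}(E)$ if and only if $\|v\|_j\to0$. In the same way, in Lemma \ref{lem:compact} we have $\|v'-v\|_j\to0$.

\subsection{Products of positive matrices}
Let $K_j$ be non-negative symmetric operators with $\|K_j\|\le C$, and write $[a]_j:=\langle K_ja,a\rangle^{1/2}$. A solution of \eqref{eq:recursion} satisfies
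\begin{equation}\label{eq:increase}
|a_{j+1}|^2-|a_j|^2\ge2[a_j]_j^2,\qquad [a_{j+1}]_j\le C[a_j]_j .
\end{equation}
Thus, for $a\in\cX(K)$, the norms $|a_j|$ increase to a limit $|a|_\infty$, and $\sum_j[a_j]_j^2<\infty$. Since the operators $\Id+K_j$ are invertible, changing finitely many of them does not affect $\nu(K)$.

We say that a sequence $(z_j)$ is \emph{controlled by $\delta_j$ at the index $j$} if
\begin{equation}\label{eq:controlled}
[z_j]_j\le\delta_j\qquad\text{and}\qquad|\langle z_{j+1}-z_j,\phi\rangle|\le\delta_j[\phi]_j\quad\text{for every }\phi .
\end{equation}

\begin{lemma}\label{lem:pairing}
The following hold.
\begin{itemize}
\item[i)] If $a$ solves \eqref{eq:recursion} and $z$ is controlled by $\delta_j$ for $i\le j<J$, then
\[
|\langle z_J,a_J\rangle-\langle z_i,a_i\rangle|\le C\Big(\sum_{i\le j<J}\delta_j^2\Big)^{1/2}\Big(\sum_{i\le j<J}[a_j]_j^2\Big)^{1/2}.
\]
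\item[ii)] Let $z$ be controlled by $\delta_j$ for all large $j$, with $\sum\delta_j^2<\infty$. Then $\lim_j\langle z_j,a_j\rangle$ exists for every $a\in\cX(K)$. If moreover $|z_j|\to L>0$, this limit is non-zero for some $a\in\cX(K)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\langle z_{j+1},a_{j+1}\rangle-\langle z_j,a_j\rangle=\langle z_{j+1}-z_j,a_{j+1}\rangle+\langle z_j,K_ja_j\rangle$. By \eqref{eq:increase} and \eqref{eq:controlled}, this is bounded by $C\delta_j[a_j]_j$. This proves i) and the existence of the limit in ii).

Let now $a^J$ be the solution of \eqref{eq:recursion} with $a^J_J=z_J$. By \eqref{eq:increase}, $|a^J_j|\le|z_J|$ for $j\le J$, and $\sum_{j<J}[a_j^J]_j^2\le|z_J|^2$. Along a subsequence, $a^J$ converges termwise to some $a\in\cX(K)$. By i), for large $i$ we get $|L^2-\langle z_i,a_i\rangle|\le CL(\sum_{j\ge i}\delta_j^2)^{1/2}$. Hence $\langle z_i,a_i\rangle\to L^2$.
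\end{proof}

\section{An almost monotonicity formula at integer degrees}\label{sec:mono}
For an even solution $u$ of \eqref{eq:problem}, we consider
\[
I(t):=\langle v_t,v-2q\rangle+\frac b2\big(|v|^2-2|q|^2\big).
\]
Without the terms containing $q$, this is a combination of the Weiss and Monneau quantities used in the thin obstacle problem \cite{GP09}. The monotonicity of those quantities relies on a Pohozaev identity, which is not available for a general set $E$. The following proposition replaces it.

\begin{proposition}\label{prop:mono}
Let $u$ be an even solution of \eqref{eq:problem}. Then $I$ is locally absolutely continuous, $I'=\cR$, and for all integers $i<j$
\begin{equation}\label{eq:mono}
I(j)-I(i)\ge c\int_i^j\DD\,dt-C(d_i+d_j).
\end{equation}
Moreover, for every $j\in\Z$,
\begin{gather}
\min\{P_j,Q_j\}\le Cd_j,\qquad \Big|I(j)-\frac b2(P_j-Q_j)\Big|\le C\Big(d_j+\sqrt{d_j(P_j+Q_j)}\Big),\label{eq:exclusion}\\
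P_j\le C\big(I(j)_++d_j\big),\qquad Q_j\le C\big(I(j)_-+d_j\big).\label{eq:PQ}
\end{gather}
\end{proposition}

The quadratic form $\cR$ is indefinite. We first show that its integral is coercive on functions which almost solve the equation away from the equator, whatever their values on the equator are.

\begin{lemma}\label{lem:coercive}
Let $V\in H^1(\R\times S)$ be even and compactly supported. Suppose that $V_{tt}+bV_t-AV=G$ in $\R\times(S\setminus S')$, with $G\in L^2(\R\times S)$. Then
\[
\int_\R\cR[V]\,dt\ge c\int_\R\DD[V]\,dt-C\|G\|_{L^2}^2 .
\]
\end{lemma}
\begin{proof}
We take the Fourier transform in $t$. For $\xi\in\R$ and an even $V=p+q+w\in H^1(S;\mathbb C)$, we set
\[
z_\xi:=-\xi^2+ib\xi,\qquad \cR_\xi(V):=\xi^2(|V|^2-2|q|^2)+\cA(w,w),\qquad\DD_\xi(V):=\xi^2|V|^2+\|w\|^2_{H^1(S)}.
\]
By Plancherel's theorem it suffices to prove, uniformly in $\xi$, that
\begin{equation}\label{eq:fourier}
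(z_\xi-A)V=G\ \text{ in }S\setminus S'\qquad\Longrightarrow\qquad \cR_\xi(V)\ge c\,\DD_\xi(V)-C|G|^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 1.} (Large frequencies). Since $q$ vanishes on $S'$, we may test the equation with it. By \eqref{eq:neutral}, this gives $z_\xi|q|^2=\cA(w,q)+\langle G,q\rangle$, so $\xi^2|q|\le C(\|w\|_{H^1}+|G|)$. We also have $\xi^2|w|^2\le\DD_\xi(V)$. Therefore
\[
\cR_\xi(V)\ge\DD_\xi(V)-2\xi^2|q|^2-C|w|^2\ge\DD_\xi(V)-C\xi^{-2}\big(\DD_\xi(V)+|G|^2\big).
\]
This proves \eqref{eq:fourier} for $|\xi|\ge\Xi$, with $\Xi=\Xi(n,k)$.

\smallskip
\noindent\textbf{Step 2.} (Bounded frequencies). We say that a function on $S$ is of \emph{type $\ell$} if, for each fixed $y$, it is a spherical harmonic of degree $\ell$ in $x/|x|$. The equation and all our quadratic forms are invariant under $O(n)$, so different types can be treated separately. The spherical harmonics on $S$ of type $\ell$ have degrees $\ell,\ell+2,\dots$ if they are even, and $\ell+1,\ell+3,\dots$ if they are odd.

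On the sum of the types $\ell>k$ we have $p=q=0$ and $\cA(w,w)\ge c\|w\|_{H^1}^2$, so \eqref{eq:fourier} holds.

Let now $\ell\le k$ and $|\xi|\le\Xi$. The curve $\xi\mapsto z_\xi$ meets the real axis only at $0$. If $k-\ell$ is odd, then $0$ is not an eigenvalue of $A$ on even functions of type $\ell$, and we set $V_0:=(z_\xi-A)^{-1}G$. If $k-\ell$ is even, then $0$ is not an eigenvalue on odd functions of type $\ell$, and we set $V_0:=\sgn(y)(z_\xi-A)^{-1}(\sgn(y)G)$. In both cases $V_0$ is even, it solves the same equation as $V$ in $S\setminus S'$, and $\|V_0\|_{H^1}\le C|G|$.

By Lemma \ref{lem:symbol}, the function $V_1:=V-V_0$ satisfies $\cR_\xi(V_1)\ge c\,\DD_\xi(V_1)$. Since $|\cR_\xi|\le C\DD_\xi$ as quadratic forms and $\DD_\xi(V_0)\le C|G|^2$, Young's inequality gives \eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
\textbf{Step 1.} (Proof of \eqref{eq:mono}). For $\psi\in C_c^\infty(\R)$, the function $\psi(t)(v-2q)$ vanishes q.e.\ on $E$. By \eqref{eq:neutral} we have $\cA(v,v-2q)=\cA(w,w)$, and $2\langle v_t,v-2q\rangle=(|v|^2-2|q|^2)'$. Then \eqref{eq:weak} becomes $\int(\psi'I+\psi\cR)\,dt=0$, that is, $I'=\cR$.

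Choose a smooth $\psi$ equal to $1$ on $[i,j]$ and supported in $(i-1,j+1)$, with $|\psi'|+|\psi''|\le C$. Given $\eps>0$, choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[i-1,j+1]$, with $\int(\chi'^2+\chi''^2)\le\eps$. We define
\[
V:=\begin{cases}\psi v+(1-\psi)\chi\,\pi_i&\text{for }t\le i,\\ v&\text{for }i\le t\le j,\\ \psi v+(1-\psi)\chi\,\pi_j&\text{for }t\ge j,\end{cases}
\]
and we let $G$ be as in Lemma \ref{lem:coercive}. Recall that $A\pi_i=0$ in $S\setminus S'$. For $t\in[i-1,i]$ we have $V=\pi_i+\psi(v-\pi_i)$ and $G=(\psi''+b\psi')(v-\pi_i)+2\psi'v_t$. For $t\le i-1$ we have $V=\chi\pi_i$ and $G=(\chi''+b\chi')\pi_i$. The situation for $t\ge j$ is the same. Hence, by \eqref{eq:window},
\[
\|G\|_{L^2}^2+\int_{\R\setminus[i,j]}\DD[V]\,dt\le C(d_i+d_j)+C\eps\big(|\pi_i|^2+|\pi_j|^2\big).
\]
We apply Lemma \ref{lem:coercive} and let $\eps\downarrow0$. Since $\int_i^j\cR\,dt=I(j)-I(i)$, we obtain \eqref{eq:mono}.

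\smallskip
\noindent\textbf{Step 2.} (Proof of \eqref{eq:exclusion} and \eqref{eq:PQ}). As $|I'|\le C\DD$, the value $I(j)$ differs by at most $Cd_j$ from the average of $I$ on $(j-1,j+1)$. The second estimate in \eqref{eq:exclusion} then follows from \eqref{eq:window}.

For the first one, write $p=p(j)$ and $q=q(j)$, and assume that both are non-zero. Let
\[
\psi_j(t):=(1-|t-j|)_+,\qquad g(x):=\frac{p(x,0)\,\partial_yq(x,0)}{|p|\,|q|}.
\]
We test \eqref{eq:weak} with $\psi_jg\,v$, and we replace $v$ by $\pi_j$ in both arguments of $B$. By \eqref{eq:window} and \eqref{eq:neutral},
\[
\frac{2}{|p|\,|q|}\int_{S'}p^2(\partial_yq)^2=|B(\pi_j,\psi_jg\,\pi_j)|\le C\Big(\sqrt{d_j}\,(|p|+|q|)+d_j\Big).
\]
A product of non-zero homogeneous polynomials does not vanish identically on $S'$. So, by compactness, the left-hand side is at least $c|p||q|$. This gives $\min\{|p|,|q|\}\le C\sqrt{d_j}$.

Finally, \eqref{eq:PQ} follows from \eqref{eq:exclusion} and Young's inequality.
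\end{proof}

We record the consequences of Proposition \ref{prop:mono} for solutions with growth of order $k$.

\begin{corollary}\label{cor:ends}
Let $u\in\HH_k^+(E)$. Then $\sum_{j\ge0}d_j<\infty$, the limit $I(+\infty)$ exists, and
\begin{equation}\label{eq:limits}
P_j\to\tfrac2b\,I(+\infty)_+,\qquad Q_j\to\tfrac2b\,I(+\infty)_-\qquad\text{as }j\to+\infty.
\end{equation}
In addition:
\begin{itemize}
\item[i)] if $I(+\infty)>0$, then $Q_j\le Cd_j$ for all large $j$;
\item[ii)] if $I(+\infty)\le0$, then $P_j\le Cd_j$ for all $j\in\Z$, and $\sum_{j\ge0}d_j+\sup_{j\ge0}\|v\|_j^2\le C\|v\|_0^2$;
\item[iii)] if $\|v-p_0-q_0\|_j\to0$ as $j\to-\infty$, for some $p_0\in\PP_k^+$ and $q_0\in\PP_k^-$, then
\[
c\sum_{j\in\Z}d_j\le I(+\infty)-\frac b2\big(|p_0|^2-|q_0|^2\big).
\]
When $q_0=0$, we also have $Q_j\le Cd_j$ and $\|v\|_j^2\le CI(+\infty)$ for all $j\in\Z$.
\end{itemize}
\end{corollary}
\begin{proof}
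By \eqref{eq:window} and \eqref{eq:exclusion}, $|I(j)|+d_j\le C\|v\|_j^2$ is bounded for $j\ge0$. So \eqref{eq:mono} gives $\int_0^\infty\DD\,dt<\infty$, and $I(+\infty)$ exists because $|I'|\le C\DD$. Now \eqref{eq:limits} follows from \eqref{eq:exclusion}, and i) follows from \eqref{eq:PQ}.

Sending $j\to+\infty$ in \eqref{eq:mono}, we get
\begin{equation}\label{eq:upperI}
I(i)+c\int_i^\infty\DD\,dt\le I(+\infty)+Cd_i\qquad\text{for every }i\in\Z.
\end{equation}
In case ii), this and \eqref{eq:PQ} give $P_i\le Cd_i$. With $i=0$, we also obtain $\int_0^\infty\DD\,dt\le C\|v\|_0^2$, and hence $|I(j)|\le C\|v\|_0^2$ for $j\ge0$. The bound on $\|v\|_j$ follows from \eqref{eq:PQ} and \eqref{eq:window}.

In case iii), we have $d_i\to0$ and $I(i)\to\frac b2(|p_0|^2-|q_0|^2)$ as $i\to-\infty$. The first claim follows from \eqref{eq:upperI}. If $q_0=0$, sending $i\to-\infty$ in \eqref{eq:mono} gives $I(j)\ge-Cd_j$. We conclude by \eqref{eq:upperI}, \eqref{eq:PQ} and \eqref{eq:window}.
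\end{proof}

\section{The space of slow solutions}\label{sec:slow}
We define the linear space
\[
\cS_k(E):=\{u\in\HH_k^+(E):P_j\to0\text{ as }j\to+\infty\}=\{u\in\HH_k^+(E):I(+\infty)\le0\},
\]
where the equality comes from \eqref{eq:limits}. It lies between $\HH_k^{o,+}(E)$ and $\HH_k^+(E)$, and it is preserved by the isomorphism of Lemma \ref{lem:compact}.

Suppose that $E$ contains a neighborhood of the origin in $\Pi$. Then $\sgn(y)u$ is an odd harmonic function near $0$, and we denote by $\mathcal Tu$ its Taylor polynomial of degree $k$ at $0$.

\begin{proposition}\label{prop:slow}
For every closed $E\subset\Pi$ we have $\dim\cS_k(E)=N_k$. If $E$ contains a neighborhood of the origin in $\Pi$, then $\mathcal T$ is a bijection from $\cS_k(E)$ onto the odd harmonic polynomials of degree at most $k$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} (Upper bound). By Lemma \ref{lem:compact}, we may assume that $E$ contains a neighborhood of the origin in $\Pi$. Let $u\in\cS_k(E)$ with $\mathcal Tu=0$. Then $\|v\|_j\to0$ as $j\to-\infty$, and Corollary \ref{cor:ends} iii) gives $\sum d_j\le CI(+\infty)\le0$. So $v$ does not depend on $t$, and therefore $v\equiv0$. Thus $\mathcal T$ is injective, and $\dim\cS_k(E)\le N_k$.

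\smallskip
\noindent\textbf{Step 2.} (Lower bound). Let $E^R:=E\cup(\Pi\setminus B_R)$. The space $\cS_k(\Pi)$ consists of the functions $\sgn(y)h$, with $h$ an odd harmonic polynomial of degree at most $k$. By Lemma \ref{lem:compact}, it follows that $\dim\cS_k(E^R)=N_k$. By Corollary \ref{cor:ends} ii) and Caccioppoli's inequality, every $u\in\cS_k(E^R)$ satisfies
\begin{equation}\label{eq:uniform}
\sum_{j\ge0}P_j+\sup_{j\ge0}\|v\|_j^2\le C\|u\|^2_{L^2(B_3)},
\end{equation}
with $C$ independent of $R$. In particular, we can choose a basis of $\cS_k(E^R)$ which is orthonormal in $L^2(B_3)$, and these bases are bounded in $H^1_{\rm loc}(\R^{n+1})$.

Along a sequence $R\to\infty$, they converge weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Since $E^R\cap B_R=E\cap B_R$, the limits are even solutions relative to $E$. They are orthonormal in $L^2(B_3)$ and satisfy \eqref{eq:uniform}. So we have found $N_k$ linearly independent elements of $\cS_k(E)$. The statement on $\mathcal T$ follows by counting dimensions.
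\end{proof}

\section{Reduction to the capacity and torsion matrices}\label{sec:matrices}
In this section we measure how far $\cS_k(E)$ is from the two spaces that enclose it.

\begin{proposition}\label{prop:quotients}
For every closed $E\subset\Pi$,
\[
\dim\HH_k^+(E)-\dim\cS_k(E)=\nu(M),\qquad\dim\cS_k(E)-\dim\HH_k^{o,+}(E)=\nu(T).
\]
\end{proposition}

The operators $M_j$ and $T_j$ are bounded by $C$. Multiplication by a power of $|X|$ is an isomorphism of $H^1(D)$. Therefore, up to factors between $c$ and $C$, the two quadratic forms in \eqref{eq:matrices} equal
\begin{equation}\label{eq:cylmatrices}
\min\Big\{\|\kappa\|_j^2:\kappa=p\text{ q.e.\ on }E\cap\mathcal C_j\Big\}
\quad\text{and}\quad
\max_{\substack{f\in H^1_0(\mathcal C_j\setminus E)\\ \|f\|_j\le1}}\Big(\int_\R\int_{S'}f\,\partial_yq\Big)^2 .
\end{equation}
To an even solution we associate the sequences
\[
\bar p_j:=\int_{j-1}^j\Big(p+\frac{p_t}{b}\Big)\,dt,\qquad \bar q_j:=\int_{j-1}^j\Big(q+\frac{q_t}{b}\Big)\,dt .
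\]
They satisfy $|\bar p_j-p(j)|^2+|\bar q_j-q(j)|^2\le Cd_j$. The next lemma shows that they are controlled in the sense of \eqref{eq:controlled}.

\begin{lemma}\label{lem:controlled}
Let $u$ be an even solution of \eqref{eq:problem} and let $j\in\Z$. Then
\begin{align*}
\langle M_j\bar p_j,\bar p_j\rangle&\le Cd_j,&\langle\bar p_{j+1}-\bar p_j,\phi\rangle^2&\le C(d_j+Q_j)\langle M_j\phi,\phi\rangle\quad\text{for every }\phi\in\PP_k^+,\\
\langle T_j\bar q_j,\bar q_j\rangle&\le Cd_j,&\langle\bar q_{j+1}-\bar q_j,\phi\rangle^2&\le C(d_j+P_j)\langle T_j\phi,\phi\rangle\quad\ \,\text{for every }\phi\in\PP_k^-.
\end{align*}
\end{lemma}
\begin{proof}
It is enough to prove the two estimates on the left for $p(j)$ and $q(j)$. The function $\pi_j-v$ equals $p(j)$ q.e.\ on $E$, so the first one follows from \eqref{eq:window}. For $f\in H^1_0(\mathcal C_j\setminus E)$, \eqref{eq:weak} and \eqref{eq:neutral} give
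\[
2\Big|\int_\R\int_{S'}f\,\partial_yq(j)\Big|=|B(\pi_j,f)|=|B(\pi_j-v,f)|\le C\sqrt{d_j}\,\|f\|_j,
\]
which is the second one.

Let again $\psi_j(t)=(1-|t-j|)_+$. For $\phi\in\PP_k^+$, we compute $B(v,\psi_j\phi)=b\langle\bar p_j-\bar p_{j+1},\phi\rangle$. If $\kappa=\phi$ q.e.\ on $E\cap\mathcal C_j$, then $\psi_j(\phi-\kappa)$ is admissible in \eqref{eq:weak}. Since $B(p(j),\cdot)=0$, we get
\[
|B(v,\psi_j\phi)|=|B(v-p(j),\psi_j\kappa)|\le C\sqrt{d_j+Q_j}\,\|\kappa\|_j,
\]
and we minimize over $\kappa$.

For $\phi\in\PP_k^-$, the function $\psi_j\phi$ is itself admissible in \eqref{eq:weak}. By \eqref{eq:neutral}, this gives
\[
b\langle\bar q_j-\bar q_{j+1},\phi\rangle=2\int_\R\int_{S'}f\,\partial_y\phi,\qquad\text{where }f:=\psi_j\,(v-q(j)).
\]
We have $f\in H^1_0(\mathcal C_j\setminus E)$ and $\|f\|_j^2\le C(d_j+P_j)$, so the last estimate follows from \eqref{eq:cylmatrices}.
\end{proof}

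\begin{proof}[Proof of Proposition \ref{prop:quotients}]
\textbf{Step 1.} (The pairings). For $u\in\HH_k^+(E)$ and $a\in\cX(M)$, we claim that
\[
\Lambda^+(u,a):=\lim_{j\to+\infty}\langle\bar p_j,a_j\rangle
\]
exists. If $u\in\cS_k(E)$, the limit is $0$. Otherwise $I(+\infty)>0$. Then, by Corollary \ref{cor:ends} and Lemma \ref{lem:controlled}, $|\bar p_j|$ has a positive limit and $\bar p$ is controlled by $C\sqrt{d_j}$ for large $j$. By Lemma \ref{lem:pairing} ii), the limit exists and is non-zero for some $a$. So $\Lambda^+$ is a bilinear form whose left kernel is $\cS_k(E)$.

Similarly, for $u\in\cS_k(E)$ we have $P_j\le Cd_j$, so that $\bar q$ is controlled by $C\sqrt{d_j}$ with respect to the matrices $T_j$. Hence
\[
\Lambda^-(u,a):=\lim_{j\to+\infty}\langle\bar q_j,a_j\rangle
\]
is a bilinear form on $\cS_k(E)\times\cX(T)$ whose left kernel is $\HH_k^{o,+}(E)$. It remains to show that both right kernels are trivial.

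\smallskip
\noindent\textbf{Step 2.} (The right kernel of $\Lambda^+$). By Lemma \ref{lem:compact}, we may assume that $E\cap B_1=\emptyset$. Let $a\in\cX(M)$ be non-zero. For $J\ge1$, set $E^J:=E\cap\overline{B}_{e^J}$.

By Lemma \ref{lem:compact}, each $u\in\HH_k^+(E^J)$ differs from an even harmonic polynomial of degree at most $k$ by a function tending to $0$. So this space has dimension $N_{k+1}$, and $v$ converges to some $p_\infty\in\PP_k^+$ as $t\to+\infty$, with $I(+\infty)=\frac b2|p_\infty|^2$.

Consider the linear map which sends $u$ to the pair formed by its Taylor polynomial of degree $k-1$ at the origin and by $p_\infty$. The target has dimension $N_k+\dim\PP_k^+=N_{k+1}$. If the Taylor polynomial vanishes, then Corollary \ref{cor:ends} iii) applies with $q_0=0$, and it gives
\begin{equation}\label{eq:truncated}
\sum_{j\in\Z}d_j+\sup_{j\in\Z}\|v\|_j^2\le C|p_\infty|^2,\qquad Q_j\le Cd_j\quad\text{for all }j\in\Z.
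\end{equation}
So the map is injective, and hence bijective. Let $u^J$ be the solution with zero Taylor polynomial and with $p_\infty=a_{J+1}$.

The capacity matrices of $E^J$ equal $M_j$ for $j<J$, are at most $M_J$ for $j=J$, and vanish for $j>J$. By Lemma \ref{lem:controlled}, the sequence $\bar p^J$ of $u^J$ is constant for $j\ge J+1$, so $\bar p^J_{J+1}=a_{J+1}$. With respect to the matrices $M_j$, it is controlled by $C\sqrt{d_j}$ at each index $j<J$. By \eqref{eq:truncated}, it is also controlled by $C|a|_\infty$ at the index $J$. Then Lemma \ref{lem:pairing} i) gives, for $0\le i\le J$,
\[
\big||a_{J+1}|^2-\langle\bar p^J_i,a_i\rangle\big|\le C|a|_\infty\Big(\sum_{j\ge i}\langle M_ja_j,a_j\rangle\Big)^{1/2}.
\]
By \eqref{eq:truncated}, a subsequence of $u^J$ converges weakly in $H^1_{\rm loc}(\R^{n+1})$ to some $u\in\HH_k^+(E)$. Letting $J\to\infty$ and then $i\to\infty$, we find $\Lambda^+(u,a)=|a|_\infty^2>0$.

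\smallskip
\noindent\textbf{Step 3.} (The right kernel of $\Lambda^-$). Let $a\in\cX(T)$ be non-zero, and this time set $E^J:=E\cup(\Pi\cap\overline B_{e^J})$. By Proposition \ref{prop:slow}, there is $u^J\in\cS_k(E^J)$ with $\mathcal Tu^J=a_J$. Points ii) and iii) of Corollary \ref{cor:ends}, with $p_0=0$ and $q_0=a_J$, give
\[
\sum_{j\in\Z}d_j\le C|a_J|^2,\qquad P_j\le Cd_j\quad\text{for all }j\in\Z .
\]
The torsion matrices of $E^J$ vanish for $j<J$, are at most $T_J$ for $j=J$, and equal $T_j$ for $j>J$. By Lemma \ref{lem:controlled}, we have $\bar q^J_J=a_J$. With respect to the matrices $T_j$, the sequence $\bar q^J$ is controlled by $C|a_J|$ at the index $J$, and by $C\sqrt{d_j}$ at each index $j>J$.

Let $u\in\cS_k(E)$ correspond to $u^J$ through Lemma \ref{lem:compact}. Then $\bar q_j-\bar q_j^J\to0$ as $j\to+\infty$, and Lemma \ref{lem:pairing} i) gives
\[
\big|\Lambda^-(u,a)-|a_J|^2\big|\le C|a_J|\Big(\sum_{j\ge J}\langle T_ja_j,a_j\rangle\Big)^{1/2}.
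\]
Since $|a_J|\ge|a_0|>0$, we have $\Lambda^-(u,a)>0$ when $J$ is large.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:slow} and \ref{prop:quotients}, we have $\dim\HH_k^+(E)=N_k+\nu(M)$ and $\dim\HH_k^{o,+}(E)=N_k-\nu(T)$. We conclude by \eqref{eq:odd}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The inequalities hold because
\[
0\le\nu(M)\le\dim\PP_k^+=N_{k+1}-N_k,\qquad 0\le\nu(T)\le\dim\PP_k^-=N_k-N_{k-1}.
\]

\smallskip
\noindent\textbf{Step 1.} (Maximal $\nu$). All the singular values of $(\Id+K_j)\cdots(\Id+K_0)$ are at least $1$. So these products are bounded if and only if their determinants are. Hence $\nu(K)$ is maximal if and only if $\sum\tr K_j<\infty$.

We now check that $\tr M_j$ is comparable to $\capa_j$, and $\tr T_j$ to $\tor_j$. Let $(p^\alpha)$ and $(q^\alpha)$ be orthonormal bases of $\PP_k^+$ and $\PP_k^-$. Multiplying competitors by $p^\alpha$ or by $\partial_yq^\alpha$, we get $\tr M_j\le C\capa_j$ and $\tr T_j\le C\tor_j$.

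Conversely, the $p^\alpha$ have no common zero on $\overline{D'}$, and neither do the $\partial_yq^\alpha$. So there are Lipschitz functions $g_\alpha$ and $\tilde g_\alpha$ on $D$ with $\sum g_\alpha p^\alpha=\sum\tilde g_\alpha\partial_yq^\alpha=1$ on $D'$. If $\phi_\alpha=p^\alpha$ on $E_j\cap D$, then $\sum g_\alpha\phi_\alpha=1$ there, and so $\capa_j\le C\tr M_j$. Similarly, $\int_{D'}\phi=\sum\int_{D'}(\tilde g_\alpha\phi)\partial_yq^\alpha$, and so $\tor_j\le C\tr T_j$.

\smallskip
\noindent\textbf{Step 2.} (Positive $\nu$). Suppose that $\nu(M)>0$, and let $a\in\cX(M)$ be non-zero. By \eqref{eq:increase}, every sequence $j\to+\infty$ has a subsequence along which $a_j\to p\ne0$ and $\langle M_jp,p\rangle\to0$.

The zero set of $p$ in $\overline{D'}$ has finite $(n-1)$-dimensional measure, so it has zero capacity in $\R^{n+1}$. Given $\eps>0$, take a smooth $\eta$ equal to $1$ near this set, with $\|\eta\|_{H^1(D)}\le\eps$. Take also a Lipschitz $g$ with $\eta+gp=1$ on $D'$. If $\phi_j$ attains $\langle M_jp,p\rangle$, then $\eta+g\phi_j=1$ q.e.\ on $E_j\cap D$, so $\limsup\capa_j\le\eps^2$ along the subsequence. Therefore $\capa_j\to0$.

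If $\nu(T)>0$, we argue in the same way with a limit $q\ne0$ and with $\eta+g\,\partial_yq=1$ on $D'$. For every competitor $\phi$, the trace inequality gives
\[
\Big|\int_{D'}\phi\,\Big|\le\Big|\int_{D'}\eta\phi\,\Big|+\Big|\int_{D'}g\phi\,\partial_yq\,\Big|\le C\eps+C\|g\|_{W^{1,\infty}}\langle T_jq,q\rangle^{1/2}.
\]
Therefore $\tor_j\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $n=2$ and $k=1$. We identify $a\in\R^2$ with $a\cdot x\in\PP_1^+$, so that the scalar product is a multiple of the Euclidean one. For $j\ge100$, set
\[
z_j:=(-\sin\log j,\cos\log j),\qquad\omega_j:=(\cos\alpha_j,\sin\alpha_j),\qquad\alpha_j:=\tfrac12\big(\log j+\log(j+1)\big).
\]
Then $z_{j+1}-z_j$ is parallel to $\omega_j$, and both $|z_{j+1}-z_j|$ and $|z_j\cdot\omega_j|$ are at most $1/j$. Consider the union over $j\ge100$ of the discs $\{|x-e^j\omega_j|\le\rho_je^j\}\subset\Pi$. We call it $E'$ when $\rho_j=j^{-1/2}$, and $E$ when $\rho_j=(j\log j)^{-1}$. Clearly $E\subset E'$.

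In both cases, for $j>100$ and $a\in\R^2$,
\begin{equation}\label{eq:discs}
c\rho_j(a\cdot\omega_j)^2\le\langle M_ja,a\rangle\le C\rho_j\Big((a\cdot\omega_j)^2+(\rho_j^2+j^{-2})|a|^2\Big).
\end{equation}
Indeed, $|a\cdot x|\ge|a\cdot\omega_j|$ on one half of the rescaled $j$-th disc, and this half has capacity at least $c\rho_j$ in $\R^3$. For the upper bound, only the discs with indices $j-1,j,j+1$ meet $e^jD$, and we multiply $a\cdot x$ by cut-off functions on the concentric balls of double radius.

For $E'$, \eqref{eq:discs} shows that the unit vectors $z_j$ are controlled by $Cj^{-3/4}$. By Lemma \ref{lem:pairing} ii), $\nu(M)\ge1$. Since $\sum\tr M_j=\infty$, we have $\nu(M)=1$, and so $h_1(E')=3$.

For $E$, suppose that $a\in\cX(M)$ is non-zero. By \eqref{eq:discs}, $|a_{j+1}-a_j|\le C\rho_j|a|_\infty$. So, on the block $e^{\pi m}\le j<e^{\pi(m+1)}$, the vector $a_j$ varies by $O(1/m)$, while $\omega_j$ makes half a turn. Hence, for large $m$, the sum of $\rho_j(a_j\cdot\omega_j)^2$ over this block is at least $c|a_0|^2/m$. This contradicts $\sum\langle M_ja_j,a_j\rangle<\infty$. Thus $\nu(M)=0$ and $h_1(E)=2$.
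\end{proof}

\appendix
\section{Positivity of the Mellin symbol}\label{app}
Here we prove the estimate used in Step 2 of Lemma \ref{lem:coercive}, keeping the notation introduced there.

\begin{lemma}\label{lem:symbol}
Let $0\le\ell\le k$ and $|\xi|\le\Xi$. Let $V\in H^1(S;\mathbb C)$ be even and of type $\ell$, with $AV=z_\xi V$ in $S\setminus S'$. Then $\cR_\xi(V)\ge c\,\DD_\xi(V)$.
\end{lemma}
\begin{proof}
By complex conjugation, we may assume that $\xi\ge0$. With $\lambda:=k+i\xi$, the equation reads $-\Delta_SV=\lambda(\lambda+n-1)V$. Since $V$ is smooth at the poles, separation of variables gives
\[
V=Y(x)\,{}_2F_1\big(\alpha,\beta;\alpha+\beta+\tfrac12;|x|^2\big),\qquad\alpha:=\frac{\ell-\lambda}{2},\quad\beta:=\frac{\ell+\lambda+n-1}{2},
\]
where $Y$ is an $\ell$-homogeneous harmonic polynomial in $\R^n$. We normalize it by $\|Y\|_{L^2(S')}=1$. Since $|x|^2=1-y^2$ on $S$, the connection formula \cite[15.3.6]{AS64} gives, on $S'$,
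\[
V=\frac{\kappa\,Y}{\Gamma(\alpha+\frac12)\Gamma(\beta+\frac12)},\qquad-\partial_yV=\frac{2\kappa\,Y}{\Gamma(\alpha)\Gamma(\beta)},\qquad\kappa:=\sqrt\pi\,\Gamma\big(\ell+\tfrac n2\big).
\]
At $\xi=0$ we have $\partial_yV=0$ on $S'$ if $k-\ell$ is even, and $V=0$ on $S'$ if $k-\ell$ is odd. So $V$ belongs to $\PP_k^+$ or to $\PP_k^-$, and $w=0$. As $V$ depends smoothly on $\xi$ in $H^1(S)$, it follows that $\DD_\xi(V)\le C\xi^2$. It remains to show that $\cR_\xi(V)\ge c\xi^2$.

We test the equation with $V-2q$ on each hemisphere and take real parts. By \eqref{eq:neutral},
\[
\cR_\xi(V)=-2\RE\int_{S'}\overline V\,\partial_yV=4\kappa^2\,\RE\frac{1}{\Gamma(\alpha)\Gamma(\beta)\,\overline{\Gamma(\alpha+\frac12)\Gamma(\beta+\frac12)}} .
\]
Let $\gamma(s):=\Gamma(s+\frac12)/\Gamma(s)$. Because $\alpha+\bar\alpha=\ell-k$ is an integer, we have $2\sin(\pi\alpha)\cos(\pi\bar\alpha)=-i\sinh(\pi\xi)$. Applying the reflection formula to $\Gamma(\alpha)$ and $\Gamma(\alpha+\frac12)$, we obtain
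\[
\cR_\xi(V)=\frac{2\kappa^2}{\pi^2}\,\frac{|\Gamma(\frac12-\alpha)|^2}{|\Gamma(\beta+\frac12)|^2}\,\sinh(\pi\xi)\,\IM\Big(\gamma\big(\tfrac12-\alpha\big)\gamma(\beta)\Big).
\]
Both $s=\frac12-\alpha$ and $s=\beta$ satisfy $\RE s\ge\frac12$ and $\IM s=\xi/2$. By the product formula for $\Gamma$,
\[
\arg\gamma(s)=\sum_{m\ge0}\Big(\arg(s+m)-\arg\big(s+m+\tfrac12\big)\Big).
\]
The function $\tau\mapsto\arg(s+\tau)$ is non-increasing and tends to $0$. So this sum is at least $\arg s-\arg(s+\frac12)\ge c\xi$, and at most $\arg s\le\frac\pi2-c$. Therefore the argument of $\gamma(\frac12-\alpha)\gamma(\beta)$ lies in $[c\xi,\pi-c]$. All the moduli involved are bounded above and below for $\xi\in[0,\Xi]$, and we conclude that $\cR_\xi(V)\ge c\xi^2$.
\end{proof}

\begin{thebibliography}{HKM93}

\bibitem[AS64]{AS64} M. Abramowitz and I. A. Stegun, \textit{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

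\bibitem[Aik03]{Aik03} H. Aikawa, \textit{Positive harmonic functions of finite order in a Denjoy type domain}, Proc. Amer. Math. Soc. \textbf{131} (2003).

\bibitem[Anc79]{Anc79} A. Ancona, \textit{Une propri\'et\'e de la compactification de Martin d'un domaine euclidien}, Ann. Inst. Fourier \textbf{29} (1979).

\bibitem[Anc90]{Anc90} A. Ancona, \textit{Sur la fronti\`ere de Martin des domaines de Denjoy}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{15} (1990).

\bibitem[And08]{And08} V. V. Andrievskii, \textit{Positive harmonic functions on Denjoy domains in the complex plane}, J. Anal. Math. \textbf{104} (2008).

\bibitem[AG01]{AG01} D. H. Armitage and S. J. Gardiner, \textit{Classical Potential Theory}, Springer, 2001.

\bibitem[Ben80]{Ben80} M. Benedicks, \textit{Positive harmonic functions vanishing on the boundary of certain domains in $\R^n$}, Ark. Mat. \textbf{18} (1980).

\bibitem[CC24]{CC24} M. Carducci and R. Colombo, \textit{Generic regularity of free boundaries in the obstacle problem for the fractional Laplacian}, arXiv:2412.16066 (2024).

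\bibitem[CM97]{CM97} T. H. Colding and W. P. Minicozzi II, \textit{Harmonic functions on manifolds}, Ann. of Math. \textbf{146} (1997).

\bibitem[Din04]{Din04} Y. Ding, \textit{An existence theorem of harmonic functions with polynomial growth}, Proc. Amer. Math. Soc. \textbf{132} (2004).

\bibitem[Eil00]{Eil00} S. Eilertsen, \textit{On weighted positivity and the Wiener regularity of a boundary point for the fractional Laplacian}, Ark. Mat. \textbf{38} (2000).

\bibitem[Gar89]{Gar89} S. J. Gardiner, \textit{Minimal harmonic functions on Denjoy domains}, Proc. Amer. Math. Soc. \textbf{107} (1989).

\bibitem[GP09]{GP09} N. Garofalo and A. Petrosyan, \textit{Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem}, Invent. Math. \textbf{177} (2009).

\bibitem[HKM93]{HKM93} J. Heinonen, T. Kilpel\"ainen and O. Martio, \textit{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

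\bibitem[Hu26]{Hu26} Y. Hu, \textit{Generic regularity for the classical obstacle problem in dimension six}, arXiv:2612.20733 (2026).

\bibitem[Li97]{Li97} P. Li, \textit{Harmonic sections of polynomial growth}, Math. Res. Lett. \textbf{4} (1997).

\bibitem[LT89]{LT89} P. Li and L.-F. Tam, \textit{Linear growth harmonic functions on a complete manifold}, J. Differential Geom. \textbf{29} (1989).

\bibitem[Maz02]{Maz02} V. Maz'ya, \textit{The Wiener test for higher order elliptic equations}, Duke Math. J. \textbf{115} (2002).

\bibitem[OAI26]{OAI26} OpenAI, \textit{A counterexample to integer-degree harmonic dimension comparison}, preprint, github.com/openai/math (2026).

\end{thebibliography}
\end{document}
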